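# Upward planarity with small triconnected minors: near-linear time without K₄, clique-hardness with it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati reduced Partition to upward planarity testing of biconnected outerplanar DAGs. This was the first barrier for DAGs with no large triconnected minor, but it lies only a polylogarithmic factor above linear time. We give polynomial barriers and determine where they can begin. Triangle and 4-clique detection reduce to instances whose only triconnected minor is K₄, and the problem is W[1]-hard in the size of the largest triconnected minor. In contrast, upward planarity of every K₄-minor-free DAG, and hence of every outerplanar DAG, can be tested in O(n log² n) time. The previous bound for both classes was O(n²).

## 1. Introduction

A DAG is *upward planar* if it has a planar drawing in which every edge rises monotonically. Testing this is NP-complete [10].

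Let $\mathcal C_t$ be the class of DAGs whose underlying graph has no 3-connected minor on more than $t$ vertices. Thus $\mathcal C_3$ consists of the $K_4$-minor-free DAGs, or directed partial 2-trees, and contains all outerplanar DAGs. In $\mathcal C_4$, the only 3-connected minor allowed is $K_4$.

### Previous results

To my knowledge, the best previous results are as follows.

* Frati [9] gave an $O(n)$-time reduction from Partition with total sum $n$ to upward planarity of biconnected outerplanar DAGs. Partition is solvable in $O(n\log^2 n)$ time [15], so this barrier cannot exceed $n\log^2 n$.
* Upward planarity can be tested in $O(n^2)$ time for outerplanar DAGs (Papakostas [17]) and for $\mathcal C_3$ (Chaplick et al. [3]). The latter paper asks whether the quadratic bound is tight.
* Frati [9] obtained $O(n\log^2 n)$ time for outerplanar DAGs that are biconnected and have a prescribed edge on the outer face. He asks whether these two restrictions can be removed.
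* Parameterized by treewidth, the problem is in XP [2] and is W[1]-hard (Jansen et al. [14]). The hard instances of [14] have 3-connected minors whose size grows with the input.

### New results

**Theorem 1.** Given an $N$-vertex graph $X$, one can construct each of the following biconnected DAGs $G$, in time proportional to the stated size bound.

| | Class of $G$ | Size of $G$ | $G$ is upward planar if and only if |
|---|---|---|---|
| (a) | $\mathcal C_4$ | $O(N^2\log N)$ | $X$ has a triangle |
| (b) | $\mathcal C_4$ | $O(N^{8/3}\log N)$ | $X$ has a 4-clique |
| (c) | $\mathcal C_{(k+1)^2}$ | $O(k^2N^2\log N)$ | $X$ has a $k$-clique |

An $O(n^c)$-time test for $\mathcal C_4$ would therefore detect triangles in $N^{2c+o(1)}$ time. For $c<\omega/2$, this beats the matrix multiplication bound $N^{\omega+o(1)}$ [13]. For $c<9/8$, it would detect 4-cliques in truly subcubic time, which the classical algorithm [7] does not achieve even if $\omega=2$.

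Part (c) shows that upward planarity on $\mathcal C_t$ is W[1]-hard with parameter $t$. This strengthens the W[1]-hardness of upward planarity in [14], because graphs in $\mathcal C_t$ have treewidth less than $t$. Several fine-grained hypotheses have recently been refuted (see [8]), but the reductions in Theorem 1 are unconditional.

**Theorem 2.** Upward planarity of any $n$-vertex DAG in $\mathcal C_3$ can be tested deterministically in $O(n\log^2 n)$ time.

So $\mathcal C_4$ is the first class that can support a polynomial barrier, and Frati's barrier is optimal for all of $\mathcal C_3$ up to a factor $O(\log^2 n)$. Theorem 2 answers the question of [3]. It also removes outerplanarity, biconnectivity and the prescribed edge from Frati's $O(n\log^2 n)$ bound. I do not claim a linear-time reduction from $\mathcal C_3$ back to Partition.

### Methods and credit

There are two main new ingredients.

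1. Every symmetric subset of $[-r,r]$ is, after scaling, the set of possible turns of a series-parallel DAG of size $O(r\log r)$.
2. The turn of a series-parallel component is bounded by the distance between its poles, and these distances sum to $O(n)$ over the decomposition tree.

The boxes of Section 2 repackage spirality [4] and shape descriptions [2, 3]. Truncating tables and sharing work between roots appear in [3, 5], and balanced convolution trees appear in [15]. Combining blocks at cut vertices was studied in [3, 12]. Our spiral gadget is adapted from [9]. Substituting gadgets into a planar skeleton follows [10, 14], and the grid in (c) follows Marx's grid tiling idea [16].

## 2. A calculus of boxes

Graphs are simple, and $[p,q]$ denotes an interval of integers, of length $q-p$.

An *angle* of a plane graph is a corner of a face. An *upward embedding* of a connected DAG with at least one edge is a plane embedding with angle labels $\theta\in\{0,1,2\}$ satisfying:

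* **(U1)** A label is odd exactly when one edge of the angle enters the vertex and the other leaves it.
* **(U2)** The labels at each vertex sum to 2.
* **(U3)** The sum of $\theta-1$ over a face is $-2$ for an inner face and $2$ for the outer face.

We use the characterization from [1, 4], also stated in [3, 9] with labels $\theta-1$: *the upward embeddings are exactly the labelled embeddings induced by upward planar drawings.* In a drawing, $\theta$ is the number of horizontal directions inside the angle.

Consequently, upward embeddings can be reflected. They can also be restricted to connected subgraphs, with the labels of merged angles adding up. By Euler's formula, (U3) for the outer face follows from (U2) and from (U3) for the inner faces.

### Networks

A *network* is a DAG with an ordered pair of *poles* $(u,v)$, built from single edges by series and parallel composition. Edges may be directed either way. By induction, deleting a pole leaves a network connected. Let $d(H)$ be the undirected distance between the poles of $H$.

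An upward embedding of a network is *external* if both poles are on the outer face. Each pole then has exactly one outer angle. The outer boundary splits into two walks from $u$ to $v$: the *left side*, which has the outer face on its left, and the *right side*.

Let $\lambda$ and $\rho$ be the sums of $\theta-1$ over the outer angles along the left and right sides, excluding the poles. Let $a$ and $b$ be the sums of the inner labels at $u$ and $v$. By (U2) and (U3),
$$\lambda+\rho=a+b.$$

A *box* is a product $I\times J$ of two nonempty intervals of length at most 2. The *exact boxes* of the embedding are
$$I\times J=[x,x+a]\times[x+\lambda-b,\;x+\lambda].$$
Here $x$ ranges over the even integers if the first edge of the left side leaves $u$, and over the odd integers otherwise. Thus
$$\lambda=\max J-\min I,\qquad \rho=\max I-\min J. \tag{1}$$

Call an edge of a side *forward* if the walk follows its direction. Applying (U1) along the left side and at the poles gives:

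**(P)** The numbers $\min I$ and $\max J$ are even exactly when the first and last edges of the left side, respectively, are forward. The same holds for $\max I$, $\min J$ and the right side.

The exact boxes of a network are those of all its external embeddings. They are invariant under translation by $(2,2)$. By (1) and (P), exchanging the poles replaces $I\times J$ by $(J+1)\times(I+1)$.

For intervals, write $K\sim K'$ if $|p-q|\le1$ for all $p\in K$ and $q\in K'$. For boxes, write
$$I\times J\preceq I'\times J'\quad\text{if}\quad \max I\le\min I'\ \text{ and }\ \min J\ge\max J'.$$
This relation is transitive. Two boxes are *comparable* if it holds in at least one direction. The *hull* of some boxes is the smallest product of intervals containing them.

**Lemma 3.**

(a) The exact boxes of a single edge are the points $(z,z)$, with $z$ even if the edge leaves $u$ and odd otherwise.

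(b) The exact boxes of the series composition of $H_1,H_2$ are the boxes $I_1\times J_2$, where $I_i\times J_i$ is exact for $H_i$ and $J_1\sim I_2$.

(c) Consider the external embeddings of the parallel composition of $H_1,H_2$ in which $H_1$ lies to the left of $H_2$. Their exact boxes are the hulls of exact boxes $Q_1\preceq Q_2$ of $H_1,H_2$, whenever the hull is a box.

(d) Let each of $H_1,\dots,H_k$ be an edge or a series composition. The exact boxes of their parallel composition are the hulls of pairwise comparable exact boxes $Q_1,\dots,Q_k$ of the parts, whenever the hull is a box.

*Proof.* Part (a) is immediate.

(b) Let $w$ be the shared vertex. Each $H_i-w$ is connected and contains a pole of the composition. So, in an external embedding, each part lies in the outer face of the other and is itself externally embedded. Conversely, any two external embeddings can be glued in this way as plane embeddings. Only the labels $\ell,r$ of the left and right outer angles at $w$ remain to be chosen.

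Given exact boxes of the parts, put
$$\ell=1+\min I_2-\max J_1,\qquad r=1+\min J_1-\max I_2 .$$
These values satisfy (U1), by (P), and they satisfy (U2). Every valid choice has this form: (U1) lets us translate the second box so that the first equation holds, and (U2) then gives the second.

The two labels are nonnegative exactly when $J_1\sim I_2$. The inner faces are unchanged. The left sum is $\max J_2-\min I_1$, so the resulting exact box is $I_1\times J_2$.

(c) There is one new inner face. Let $p,q$ be its labels at $u,v$. By (P), condition (U1) for $p$ says that the second box can be translated so that
$$p=\min I_2-\max I_1.$$
By (1), condition (U3) for the new face then says that
$$q=\min J_1-\max J_2.$$
So $p,q\ge0$ exactly when $Q_1\preceq Q_2$.

By (U2), the outer labels at the poles must be $2-(\max I_2-\min I_1)$ and $2-(\max J_1-\min J_2)$. They are nonnegative exactly when the hull is a box. All parities are correct by (P), and the resulting exact box is the hull.

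(d) In an external embedding of the composition, each $H_i$ is externally embedded. None of its inner faces meets both poles, by the description in (b). Any other part $H_j$ is an edge or stays connected when both poles are deleted. Hence it lies in a single face of $H_i$ that meets both poles, which must be the outer face. The parts therefore lie side by side in some order. Apply (c) repeatedly. ∎

Let $F(H)$ be the set of boxes that contain an exact box of $H$. Shrinking intervals preserves both $\sim$ and $\preceq$. Hence Lemma 3(b) and (d), under their respective hypotheses, give two rules.

* **Series rule.** $I\times J\in F(H)$ if and only if there are $K\sim K'$ with $I\times K\in F(H_1)$ and $K'\times J\in F(H_2)$.
* **Parallel rule.** $Q\in F(H)$ if and only if there are pairwise comparable boxes $Q_i\in F(H_i)$, all contained in $Q$.

Define $\delta(Q)=\max\{|p-q|:(p,q)\in Q\}$. This quantity is unchanged by exchanging the poles.

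**Lemma 4.** Every $Q\in F(H)$ has $\delta(Q)\le 4d(H)$.

*Proof.* We claim that $Q$ contains a point $(p,q)$ with $|p-q|\le d(H)-1$. This holds for an edge. For a series composition, the series rule gives the bound $(d(H_1)-1)+1+(d(H_2)-1)$. For a parallel composition, use a part of minimum pole distance. Hence $\delta(Q)\le d(H)+3\le4d(H)$. ∎

## 3. The algorithm

We use the standard fact that the sumset of two subsets of $[-L,L]$ can be computed by FFT in $O(L\log L)$ time.

### 3.1 One block

**Lemma 5.** Let $B\in\mathcal C_3$ be biconnected, with $m\ge3$ edges. In total time $O(m\log^2m)$ we can decide the following for every edge $e$, each endpoint $v$ of $e$, and each $a\in\{1,2\}$: does $B$ have an upward embedding with $e$ on the outer face and outer label at least $2-a$ at $v$?

*Proof.* Let $e=vw$. Put $z=0$ if $e$ leaves $v$, and $z=1$ otherwise. The graph $B-e$ is a network with poles $(v,w)$ [6]. Up to reflection, an embedding with $e$ on the outer face has $e$ to the left of $B-e$. By Lemma 3(c), the answer is yes exactly when
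$$[z,z+a]\times[z-2,z]\in F(B-e). \tag{2}$$
This box has $\delta\le4$.

**The tree.** Fix an edge $e^*$, and compute the series-parallel decomposition tree of $B-e^*$ in linear time [11]. Its leaves are edges. Series and parallel nodes alternate, and each has at least two children. For a node $\mu$, let $H_\mu$ be its network and put $d(\mu)=d(H_\mu)$.

Let $D_S$ and $D_P$ be the sums of $d(\mu)$ over the series nodes and the parallel nodes. At a series node, $d$ is the sum of the children's values. At a parallel node it is their minimum, so it is at most half their sum. Therefore
$$D_S\le D_P+m,\qquad 2D_P\le D_S+m,$$
which gives $D_S\le3m$.

Replace each series node by a balanced binary tree of series nodes. In the resulting tree,
$$\sum_{\mu\text{ series}}d(\mu)=O(m\log m),\qquad \sum_{\mu\text{ parallel}}\ \sum_{\nu\text{ child of }\mu}d(\nu)\le4m. \tag{3}$$

Let $\bar H_\mu$ consist of the edges of $B$ outside $H_\mu$, with the same poles. At the root it is the edge $e^*$. For a child $\nu$ of $\mu$, it is obtained as follows.

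* If $\mu$ is a series node, $\bar H_\nu$ is a series composition of $\bar H_\mu$ and the sibling's network, with poles exchanged where needed.
* If $\mu$ is a parallel node, $\bar H_\nu$ is the parallel composition of $\bar H_\mu$ and the siblings' networks. Each of these is an edge or a series composition, so the parallel rule applies.

**The tables.** We compute
$$\mathrm{In}(\mu)=F(H_\mu),\qquad \mathrm{Out}(\mu)=\{Q\in F(\bar H_\mu):\delta(Q)\le5d(\mu)\},$$
the first bottom-up and the second top-down. Test (2) is then a lookup in $\mathrm{Out}(e)$, or in the root's table $\mathrm{In}$ when $e=e^*$.

The *type* of $I\times J$ consists of its two side lengths and the parities of $\min I$ and $\min J$. Its *offset* is $\min J-\min I$. Type and offset determine a box up to translation by multiples of $(2,2)$. By Lemma 4, each table is therefore a constant number of bit arrays of length $O(d(\mu))$.

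**Series nodes.** To evaluate the series rule, fix the types of $I\times K$ and $K'\times J$. Also fix a value $j=\min K'-\min K\in\{-1,0,1\}$ consistent with their parities. These data determine whether $K\sim K'$, and they determine the type of $I\times J$. The offset of $I\times J$ is $j$ plus the two given offsets. The rule thus reduces to $O(1)$ sumsets.

We check that truncating $\mathrm{Out}(\mu)$ loses nothing. Let $\nu,\nu'$ be the children of $\mu$. Suppose $Q\in\mathrm{Out}(\nu)$ arises by the series rule from a box $Q'$ of $H_{\nu'}$ and a box $Q''$ of $\bar H_\mu$. The triangle inequality gives
$$\delta(Q'')\le\delta(Q)+\delta(Q')+1\le5d(\nu)+4d(\nu')+1\le5d(\mu).$$
So $Q''$ is in $\mathrm{Out}(\mu)$. Both passes therefore take $O(d(\mu)\log m)$ time at $\mu$.

**Parallel nodes.** Let $\mu$ have $k$ children, and let $Q\in\mathrm{Out}(\nu)$ for a child $\nu$. Then $\delta(Q)\le5d(\nu)$. By Lemma 4, also $\delta(Q)\le4d(\bar H_\nu)\le4d(\nu')$ for every sibling $\nu'$. Hence $\delta(Q)\le5d(\mu)$, and the same bound holds for every box inside $Q$. So only $O(d(\mu))$ boxes $Q$ need testing, up to translation, and $\mathrm{Out}(\mu)$ contains all the boxes of $\bar H_\mu$ that are needed.

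Fix such a box $Q$. It contains at most 36 boxes. For a set $C$ of parts, consider all ways to choose pairwise comparable boxes $Q_i\in F(H_i)$ inside $Q$, one for each $i\in C$. Let the *state* of $C$ be the family of the resulting sets $\{Q_i:i\in C\}$.

A state has constant size. The state of a disjoint union $C\cup C'$ consists of all $Y\cup Y'$, where $Y$ and $Y'$ belong to the two states and every box of $Y$ is comparable with every box of $Y'$. It can therefore be computed in constant time.

Using prefix and suffix states, we obtain in $O(k)$ time the state of all the parts, and of all but one part for each choice of the omitted part. The parallel rule holds exactly when the relevant state is nonempty. Since $k\,d(\mu)\le\sum_\nu d(\nu)$, both passes take $O(\sum_\nu d(\nu))$ time at $\mu$.

Summing these bounds with (3) proves the lemma. ∎

### 3.2 Cut vertices

Let $v$ be a vertex of a block $B$. We say that, at $v$, the block is

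* *free* if some upward embedding of $B$ has an outer angle at $v$ with positive label;
* *out-open* if some upward embedding of $B$ has an edge leaving $v$ on its outer face;
* *in-open* if the same holds for an edge entering $v$.

A single edge is free at both ends. For every other block, Lemma 5 decides these properties at all vertices, and also decides whether the block is upward planar.

Let $v$ be a cut vertex in a block $B_0$. Let $\mathcal N$ be the set of the other blocks at $v$ that are not free at $v$. Call $(v,B_0)$ *good* if one of the following holds.

1. $\mathcal N$ is empty.
2. $v$ is a source of $B_0$, every block in $\mathcal N$ is out-open at $v$, and $v$ is a source in all but at most one block of $\mathcal N$.
3. Condition 2 holds with "sink" and "in-open" in place of "source" and "out-open".

**Lemma 6.** A connected DAG with upward planar blocks is upward planar if and only if its block-cut tree can be rooted at a block so that every cut vertex forms a good pair with its parent block.

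*Proof. Necessity.* Take an upward embedding, and root the tree at a block containing an edge $g$ of the outer face. Let $v$ have parent $B_0$, and let $B$ be a child of $v$. The connected graph $B_0-v$ is joined to $g$ by a path avoiding $B$. Hence the edges of $B_0$ at $v$ lie in the outer angle of $B$ at $v$.

If $B\in\mathcal N$, that angle has label 0. Its bounding edges and all edges inside it are then directed alike, say away from $v$. So $v$ is a source of $B_0$. It follows that the outer angle at $v$ of every block in $\mathcal N$ is bounded by edges leaving $v$, and these blocks are out-open.

Now take distinct $B,B'\in\mathcal N$. One of them, say $B'$, has an edge on the outer face of $B\cup B'$. Then $B'$ lies in the outer face of $B$, so $v$ is a source of $B'$. Thus at most one block of $\mathcal N$ fails to have $v$ as a source.

*Sufficiency.* Embed the root block and add the other blocks top-down. Suppose $B$ is embedded with outer label $2-a$ at $v$. Insert it into an existing angle at $v$ of label $c\ge a$. Give the two new angles nonnegative labels with $\theta_1+\theta_2=c-a$. This preserves (U2). It also preserves (U3), because the sum of the receiving face changes by
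$$-(c-1)+(1+a)+(\theta_1-1)+(\theta_2-1)=0.$$

It suffices to give $\theta_1$ the parity required by (U1). The parity of $\theta_2$ is then correct too, because the number of direction changes around $v$ is even.

Suppose condition 2 holds at $v$; condition 3 is symmetric. First insert the blocks of $\mathcal N$, leaving the exceptional block, if any, until last. Embed each with an edge leaving $v$ on its outer face. It is not free, so $a=2$ and both of its outer edges at $v$ leave $v$. Before each insertion $v$ is a source, so it has an angle with $c=2$. Then $\theta_1=\theta_2=0$ is valid.

Under any of the three conditions, it remains to insert the free blocks. Embed each with $a\le1$, and choose an angle with $c\ge1$, which exists by (U2). If $c>a$, choose $\theta_1\in\{0,1\}$ with the required parity. If $c=a=1$, the two outer edges of $B$ at $v$ have opposite directions. Reflecting $B$ if necessary makes $\theta_1=0$ valid. ∎

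**Proof of Theorem 2.** Treat the connected components separately. There are $O(n)$ edges, so applying Lemma 5 to all blocks takes $O(n\log^2n)$ time. Reject if some block is not upward planar.

With a constant number of counters per cut vertex, determine all good pairs in $O(n)$ time. For one root, count the cut vertices whose pair with their parent is not good. Moving the root to another block across a cut vertex $v$ changes the parent of no cut vertex except $v$. One traversal therefore gives the count for every root. By Lemma 6, accept exactly when some count is zero. ∎

## 4. Series-parallel DAGs with arbitrary turn sets

A *wire* is a network that is a series composition and whose poles have degree 1, with an edge leaving the first pole and an edge entering the second. Its exact boxes are points $(x,y)$ with both coordinates even.

The *turn* of an external embedding of a wire is $\tau=y-x$. By (1), its left and right sums are $\tau$ and $-\tau$. The *spectrum* of the wire is the set of all values $\tau/4$. Write $\pm A=A\cup(-A)$.

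**Lemma 7.**

(a) For every $r\ge0$ with $2r\in\mathbb Z$, there is a wire of size $O(r+1)$ with spectrum $\pm\{r\}$.

(b) Two wires with spectra $S,T$ can be combined into a wire with spectrum $S+T$, or into one with spectrum $S\cap T$, using at most two extra edges.

*Proof.* (a) A *brick* is the parallel composition of the edge $u\to v$ and a path $u\leftarrow p\to q\leftarrow v$. The exact boxes of the path are the points $(x,y)$ with $x,y$ odd and $|x-y|\le2$. By Lemma 3(d), the exact boxes of a brick are
$$\{z-\sigma,z\}\times\{z,z+\sigma\},\qquad z\text{ even},\quad\sigma\in\{-1,1\}.$$
Reversing all its edges gives a *reversed brick*, whose exact boxes have the same form with $z$ odd.

Compose $4r+1$ bricks in series, alternately ordinary and reversed. The first and last are ordinary. Two intervals of length 1 are related by $\sim$ only if they are equal. So consecutive bricks, with parameters $(z,\sigma)$ and $(z',\sigma')$, are compatible exactly when $z'=z+\sigma$ and $\sigma'=\sigma$.

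Add a forward edge at each end. By Lemma 3(b), each added edge has the same value $z$ as the adjacent brick. The possible turns are therefore exactly $4r$ and $-4r$.

(b) Two even singletons are related by $\sim$ only if they are equal. Hence series composition gives $S+T$.

For $S\cap T$, compose the wires in parallel and add a forward edge at each end. The result is acyclic. By Lemma 3(b), the added edges force the exact boxes of the two wires to agree in both coordinates. Conversely, equal points are comparable, so every common turn is attained. ∎

**Lemma 8.** For every $r\ge2$ and $A\subseteq[0,r]$, a wire with spectrum $\pm A$ and size $O(r\log r)$ can be constructed in $O(r\log r)$ time.

*Proof.* We first derive four constructions from Lemma 7.

*Intervals.* The set $[-r,r]$ is the sum of $\{0\}$ and $2r$ copies of $\pm\{1/2\}$. It costs $O(r+1)$ edges.

*Reflection at $r$.* For $Y\subseteq[0,r]$,
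$$\bigl(\pm Y+\pm\{r\}\bigr)\cap[-r,r]=\pm(r-Y).$$
This costs $O(r+1)$ extra edges.

*An isolated zero.* Let $1\le s\le\ell$, and put $a=\ell-s$ and $c=\ell+a$. The set $\{-c,0,c\}$ is the sum of two copies of $\pm\{c/2\}$, and
$$\bigl(\{-c,0,c\}+[-a,a]\bigr)\cap[-\ell,\ell]=\pm\bigl([0,a]\cup\{\ell\}\bigr).$$
Reflection at $\ell$ gives $Z_{s,\ell}=\{0\}\cup\pm[s,\ell]$, at total cost $O(\ell)$.

*Filling.* Let $Y\subseteq[0,h]$ with $h<r$. From $\pm Y$ we obtain $\pm(Y\cup[h+1,r])$ at extra cost $O(r)$, as follows. If $Y$ is empty, reflect $\pm[0,r-h-1]$ at $r$. Otherwise let $y=\max Y$. Then
$$\bigl(\pm Y+Z_{y+h+1,\;y+r}\bigr)\cap[-r,r]=\pm\bigl(Y\cup[h+1,r]\bigr).$$
Indeed, the zero of $Z$ contributes $\pm Y$. Its positive elements contribute only values at least $h+1$, and adding them to $-y$ gives all of $[h+1,r]$. The negative elements are symmetric.

Now recurse on $r$. For $r=0$, use $\{0\}$ or $\emptyset=\{0\}\cap\pm\{1\}$. For $r\ge1$, put
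$$h=\lfloor r/2\rfloor,\qquad h'=r-h-1,\qquad Y=A\cap[0,h],\qquad Y'=(r-A)\cap[0,h'].$$
Then
$$A=\bigl(Y\cup[h+1,r]\bigr)\ \cap\ \Bigl(r-\bigl(Y'\cup[h'+1,r]\bigr)\Bigr).$$
So $\pm A$ is obtained from $\pm Y$ and $\pm Y'$ by two fillings, one reflection and one intersection. Each recursive wire is used at most once. Size and time satisfy $T(r)\le T(h)+T(h')+O(r)$, which gives $O(r\log r)$. ∎

## 5. The reductions

### 5.1 Difference systems

A *skeleton* is a biconnected DAG $D$ equipped with

* an upward embedding whose inner faces are triangles, and
* integer heights $h(v)$ such that $h_e:=h(v)-h(u)\in\{1,2,3\}$ for every edge $e=u\to v$.

A *difference system* on $D$ assigns a set $S_e$ of integers to each edge. A *solution* is a map $x:V(D)\to\mathbb Z$ with $x_v-x_u\in S_e$ for every $e=u\to v$.

Each inner face has edges $u\to v$, $v\to w$ and $u\to w$. The inner faces generate all cycles. Hence the system is solvable exactly when one can choose $s_e\in S_e$ so that
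$$s_{uv}+s_{vw}=s_{uw}\quad\text{on every inner face.} \tag{4}$$

**Lemma 9.** Suppose $S_e\subseteq[-U,U]$ for all $e$, where $U\ge2$. In $O(|E(D)|\,U\log U)$ time one can construct a biconnected DAG $G$ that is upward planar exactly when the system is solvable. Every 3-connected minor of $G$ is a minor of $D$.

*Proof.* Let $M=3U+1$. By Lemma 8, build for each edge $e$ a wire $W_e$ with spectrum $\pm\{2(Mh_e+s):s\in S_e\}$. Its turns are the numbers
$$8\varepsilon(Mh_e+s),\qquad \varepsilon\in\{-1,1\},\ s\in S_e. \tag{5}$$

Obtain $G$ by replacing each edge $e$ with two parallel copies of $W_e$. Then $G$ is acyclic and biconnected. Its underlying graph reduces to that of $D$ by suppressing degree-2 vertices and deleting parallel edges. These operations preserve every simple minor of minimum degree at least 3, which proves the claim about minors.

*From a solution to an embedding.* Given a solution $x$, put $y_v=8(Mh(v)+x_v)$. Start from the embedding of $D$. For each $e=u\to v$, embed both copies of $W_e$ with turn $\tau_e=y_v-y_u$. Label the two pole angles between the copies 0, and keep the labels of $D$ elsewhere.

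Conditions (U1) and (U2) hold, and the inner faces of the wires satisfy (U3). The face between the two copies has sum $-\tau_e+\tau_e-2=-2$. The sum of a face of $D$ changes by the signed sum of the $\tau_e$ around it, which telescopes to zero. So this is an upward embedding of $G$.

*From an embedding to a solution.* Take any upward embedding of $G$ and an edge $g$ on its outer face. For each $e$, select a copy $W$ of $W_e$ that does not contain $g$.

We claim that $W$ is externally embedded. The other copy joins its poles, so they lie on a common face $f$ of $W$. The poles have degree 1 in $W$, so they meet no other face of $W$. The rest of $G$ attaches to $W$ only at the poles, and therefore lies entirely in $f$. In particular $g$ lies in $f$, so $f$ is the outer face of $W$.

The selected copy thus has a turn $\tau_e=8\varepsilon_e(Mh_e+s_e)$ as in (5).

Consider an inner face $u,v,w$ of $D$, and restrict the embedding of $G$ to its three selected wires. One face of this subgraph is bounded by the left sides of $W_{uv}$ and $W_{vw}$ and the right side of $W_{uw}$. Its sum is $\pm2$, and each of its angles at $u,v,w$ contributes at most 1 in absolute value. Hence
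$$|\tau_{uv}+\tau_{vw}-\tau_{uw}|\le5.$$
All turns are multiples of 8, so $\tau_{uv}+\tau_{vw}=\tau_{uw}$. It follows that
$$M\,\bigl|\varepsilon_{uv}h_{uv}+\varepsilon_{vw}h_{vw}-\varepsilon_{uw}h_{uw}\bigr|\le3U<M.$$
The integer inside the absolute value is therefore zero. Since $h_{uw}=h_{uv}+h_{vw}$ and these numbers are positive, the three signs agree. Cancelling them gives (4). ∎

### 5.2 Proof of Theorem 1

Identify $V(X)$ with $[0,N-1]$. Below, "$ab\in E(X)$" ranges over ordered pairs of adjacent vertices.

**Part (c).** Let $D$ be the grid on $[0,k]^2$ with one diagonal in each cell. Give $(i,j)$ height $i+j$. The edges and their sets are:

| Edge | Set |
|---|---|
| $(i-1,j)\to(i,j)$ | $[0,N-1]$ |
| $(i,j-1)\to(i,j)$ | $\{Nb:b\in[0,N-1]\}$ |
| $(i-1,j-1)\to(i,j)$, $i=j$ | $\{a+Na:a\in[0,N-1]\}$ |
| $(i-1,j-1)\to(i,j)$, $i\ne j$ | $\{a+Nb:ab\in E(X)\}$ |

Rotating the grid by $45^\circ$ shows that $D$ is a skeleton. A clique $v_1,\dots,v_k$ gives the solution
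$$x_{(i,j)}=\sum_{p\le i}v_p+N\sum_{q\le j}v_q.$$

Conversely, take any solution. In each cell, uniqueness of base-$N$ digits forces opposite sides to carry equal differences. So the horizontal edges in column $i$ carry a common value $a_i$, and the vertical edges in row $j$ carry a common value $Nb_j$. The diagonals give $a_i=b_i$, and $a_ib_j\in E(X)$ for $i\neq j$. Thus $a_1,\dots,a_k$ form a clique.

Lemma 9 with $U=N^2$ proves (c).

**Preparation for (a) and (b).** Let $D$ be $K_4$ on $\{1,2,3,4\}$, with edges $i\to j$ for $i<j$ and heights $h(i)=i$. Placing the vertices at $(0,0),(2,1),(1,2),(0,4)$ shows that $D$ is a skeleton.

We may use systems of vectors, with $S_e\subseteq[-q,q]^d$ for a constant $d$. The linear map
$$z\mapsto\sum_{l=0}^{d-1}z_l(3q+1)^l$$
sends no nonzero vector of $[-3q,3q]^d$ to zero. By (4), which applies equally to vectors, it turns the vector system into an equivalent integer system with $U=O(q^d)$.

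For each $m\in\{1,2,3,4\}$, define $c^m_1,\dots,c^m_4\in\mathbb Z^2$ as follows. Put $c^m_m=0$, and let the other three be $(1,0),(0,1),(1,1)$ in any order.

**Claim.** Suppose that $y_1,\dots,y_4\in\mathbb Z^2$ and integers $a_{ij}$ satisfy
$$y_j-y_i=a_{ji}c^m_j-a_{ij}c^m_i\quad\text{for all }i\ne j.$$
Then, for each $i\ne m$, the value $a_{ij}$ does not depend on $j$.

Indeed, the equations involving $m$ give $y_i-y_m=a_{im}c^m_i$. For distinct $i,j\ne m$, it follows that $y_j-y_i=a_{jm}c^m_j-a_{im}c^m_i$. The vectors $c^m_i$ and $c^m_j$ are linearly independent, so $a_{ij}=a_{im}$. This proves the claim.

**Part (a).** Write $c_i=c_i^4$. Put
$$S_{i4}=\{-ac_i:a\in V(X)\}\quad(i\le3),$$
$$S_{ij}=\{bc_j-ac_i:ab\in E(X)\}\quad(i<j\le3).$$
A triangle $a_1,a_2,a_3$ gives the solution $x_i=a_ic_i$, $x_4=0$.

Conversely, in any solution, the claim shows that the three constraints at each $i\le3$ use the same vertex $a_i$ of $X$. These three vertices form a triangle. Here $U=O(N^2)$, so Lemma 9 proves (a).

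**Part (b).** Let $q=\lceil N^{1/3}\rceil$, and write each vertex of $X$ with three base-$q$ digits. For each $i\in\{1,2,3,4\}$, match the three digit positions with the three indices $m\ne i$.

Define $\varphi_i(a)\in(\mathbb Z^2)^4$ as follows. Its $i$-th block is zero. For $m\ne i$, its $m$-th block is $c^m_i$ times the digit of $a$ matched with $m$. For $i<j$, put
$$S_{ij}=\{\varphi_j(b)-\varphi_i(a):ab\in E(X)\}.$$
A clique $a_1,\dots,a_4$ gives the solution $x_i=\varphi_i(a_i)$.

Conversely, a solution provides adjacent vertices $v_{ij},v_{ji}$ of $X$ with
$$x_j-x_i=\varphi_j(v_{ji})-\varphi_i(v_{ij}).$$
Fix $i$, and apply the claim to each of the three blocks $m\ne i$. It shows that all three digits of $v_{ij}$ are independent of $j$. So $v_{ij}=v_i$ for a single vertex $v_i$, and $v_1,\dots,v_4$ form a clique.

Here $U=O(q^8)=O(N^{8/3})$, so Lemma 9 proves (b). ∎
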